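\documentclass[leqno]{article}

\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\eps\varepsilon
\newcommand\g{{\mathfrak g}}
\newcommand\ta{{\mathfrak t}}
\newcommand\na{{\mathfrak n}}
\newcommand\qa{{\mathfrak q}}
\newcommand\z{{\mathfrak z}}
\newcommand\sla{{\mathfrak{sl}}}
\newcommand\spa{{\mathfrak{sp}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\field{{\mathbb F}}
\newcommand\NN{{\mathcal N}}
\newcommand\OO{{\mathcal O}}
\newcommand\abr[1]{\left\langle#1\right\rangle}
\newcommand\setof[2]{\left\{#1\mid#2\right\}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rank{rk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sp{Sp}

\numberwithin{equation}{section}
\newtheoremstyle{numit}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{numrm}{}{}{\normalfont}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
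\theoremstyle{numit}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{numrm}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\title{Nilpotent generators of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chistopolskaya proved that in the special linear and symplectic Lie algebras every non-zero nilpotent element belongs to a generating pair of nilpotent elements. We decide when this holds for all simple Lie algebras of Chevalley type over an infinite field of any characteristic. We show that an element which belongs to some generating pair also generates together with a conjugate of any given regular element, and we list the elements which belong to no generating pair.
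\end{abstract}

\section{Introduction}

Let $G$ be a split simply connected simple algebraic group over an infinite field $\field$ of characteristic $p\ge0$, let $\g$ be its Lie algebra, and let $\z$ be the center of $\g$. We exclude the \emph{special} cases
\[
p=2\text{ and $G$ of type A$_1$, B$_n$, C$_n$, F$_4$};\qquad p=3\text{ and $G$ of type G$_2$},
\]
in which $\g/\z$ is not simple. In all other cases $\g/\z$ is a simple Lie algebra, said to be of \emph{Chevalley type}. For $p=0$ these are all the split simple Lie algebras over $\field$.

\begin{Definition}
An element $Y\in\g$ is a \emph{partner} of $X\in\g$ if $X$ and $Y$ generate the Lie algebra $\g$.
\end{Definition}

Since $\g=[\g,\g]$, two elements generate $\g$ iff their images generate $\g/\z$. So everything below applies equally to the simple algebra $\g/\z$.

In \cite{Ku} Kuranishi proved that a semisimple Lie algebra of characteristic 0 is generated by two elements, and in \cite{Io} Ionescu proved that every non-zero element of a complex simple Lie algebra has a partner. Bois \cite{Bo} extended Ionescu's theorem to the algebras of Chevalley type with $p>3$. The partners produced in this way are semisimple. In small characteristic the statement can fail: $\sla(3)$ for $p=3$ and $\sla(4)$ for $p=2$ have no generating pairs at all \cite{CJZ}.

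Less is known about nilpotent partners. Detinko and de Graaf \cite{DG} constructed particular generating pairs of nilpotent elements for $p=0$. Chistopolskaya showed that \emph{every} non-zero nilpotent element has a nilpotent partner if $\g=\sla(n)$ and $p\ne2$ \cite{C1}, and if $\g=\spa(2n)$ and $\field$ is algebraically closed of characteristic 0 \cite{C2}. This leaves the question whether the same is true for the other simple Lie algebras. As far as we know, it has not been answered before. (The analogous problem for dense subgroups of $G$ is studied in \cite{BGG}. In positive characteristic, results on subgroups do not pass to subalgebras.)

Our first result shows that asking the partner to be nilpotent costs nothing. Recall that $Y\in\g$ is called \emph{regular} if the dimension of its centralizer in $G$ equals the rank of $G$.

\begin{Theorem}\label{main}
Suppose that each of the elements $X_1,\dots,X_m\in\g$ has a partner. Then
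\begin{itemize}
\item[(a)] there is a nilpotent element of $\g$ which is a partner of all the $X_i$;
\item[(b)] for every regular $Y\in\g$, some $G(\field)$-conjugate of $Y$ is a partner of all the $X_i$.
\end{itemize}
\end{Theorem}

It remains to find out which elements have a partner. In Table \ref{exc} below, $c$ runs over the algebraic closure of $\field$, and for type D$_n$ we denote by $\bar X$ the operator by which $X$ acts in the standard $2n$-dimensional representation.

\begin{Theorem}\label{list}
In the cases listed in Table \ref{exc}, the elements without a partner are those given in its last column. In all other cases every non-central element of $\g$ has a partner.
\end{Theorem}

\begin{table}[H]
\caption{Elements without a partner\label{exc}}
\smallskip
\centering
\begin{tabular}{c|l|l}
$p$&type of $\g$&elements $X$ without a partner\\
\hline\hline
3&A$_2$&all\\
\hline
2&A$_3$, D$_4$, G$_2$&all\\
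2&A$_{n-1}$, $n=3$ or $n\ge5$&$\rank(X-c)\le1$ for some $c$\\
2&D$_n$, $n\ge5$&$\rank(\bar X-c)\le2$ for some $c$
\end{tabular}
\end{table}

In each row of the table, root vectors are among the elements without a partner. Hence the two theorems give a complete answer to the above question.

\begin{Corollary}
Every non-central nilpotent element of $\g$ has a nilpotent partner if and only if one of the following holds:
\begin{itemize}
\item[(a)] $p\ne2,3$;
\item[(b)] $p=3$ and $\g$ is not of type $\mathrm A_2$;
\item[(c)] $p=2$ and $\g$ is of type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$.
\end{itemize}
In these cases every non-central element has a nilpotent partner.
\end{Corollary}

For $p\ne2,3$ Theorem \ref{list} is the theorem of Ionescu and Bois; we include the short proof, because it also covers $p=3$. We make no claims about finite fields, or about simple modular Lie algebras which are not of Chevalley type.

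The idea behind Theorem \ref{main} is that $X$ and $Y$ generate the same subalgebra as $X$ and $X-Y$, and the difference can be semisimple even when $X$ and $Y$ are both nilpotent. We fix a Cartan subalgebra $\ta$ and consider the pairs $(X',Z)$, where $X'$ is conjugate to $X$, $Z\in\ta$, and $X'-Z$ is nilpotent. For a given $X'$ there are only finitely many such $Z$; this is the finiteness statement in Friedland's solution of the additive inverse eigenvalue problem \cite{Fr} (see also \cite{BW}). It forces every component of the variety of such pairs to dominate the orbit of $X$. So $X'$ and $Z$ can be made sufficiently general at the same time.

Section \ref{prelim} collects the facts we need on $\ta$ and on the nilpotent cone. In Section \ref{nilp} we prove a criterion for the existence of a partner and deduce Theorem \ref{main}. Theorem \ref{list} is proved in Section \ref{odd} for $p\ne2$ and in Section \ref{two} for $p=2$.

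Let $k$ be the algebraic closure of $\field$. Except in the proof of Theorem \ref{main} at the end of Section \ref{nilp}, we work over $k$, and $G$, $\g$ stand for the group and the Lie algebra over $k$. This is harmless for Theorem \ref{list}: the partners of a given element form a Zariski open set, and the $\field$-points are dense in $\g$.

\section{Separating elements and the nilpotent cone}\label{prelim}

Let $T\subset G$ be a split maximal torus with Lie algebra $\ta$, let $r=\dim T$, and let $\Phi$ be the root system. Fix a Chevalley basis, with root vectors $e_\alpha$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$. As $G$ is simply connected, the $h_\alpha$ span $\ta$, so the root vectors generate $\g$. Let $\g=\na^-\oplus\ta\oplus\na^+$ be a triangular decomposition, and let $U^-\subset G$ be the unipotent subgroup with Lie algebra $\na^-$. We write $gX$ for the adjoint action, and
\[
X=X_0+\sum_{\alpha\in\Phi}x_\alpha e_\alpha,\qquad X_0\in\ta,
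\]
for the root decomposition of $X\in\g$. The subalgebra generated by a subset $S$ is denoted by $\abr S$.

A root $\alpha$ defines the linear function $d\alpha$ on $\ta$, with $d\alpha(h_\beta)=\abr{\alpha,\beta^\vee}$. It is non-zero: for $p\ne2$ take $\beta=\alpha$, and for $p=2$, in the non-special cases, there is $\beta$ with $\abr{\alpha,\beta^\vee}=1$. Hence $\ta$ is its own centralizer, $\z\subset\ta$, and $\g=[\g,\g]$. By the \emph{weights} we mean $0$ and the functions $d\alpha$. Note that different roots may give the same weight.

\begin{Lemma}\label{span}
A $G$-submodule of $\g$ which is not contained in $\z$ is equal to $\g$. In particular, the orbit of a non-central element spans $\g$.
\end{Lemma}
\begin{proof}
Such a submodule $M$ is a $T$-invariant ideal. If $M\subset\ta$, then $[M,e_\alpha]\subset M\cap ke_\alpha=0$ for all $\alpha$, so $M\subset\z$. Thus $M$ contains some $e_\alpha$. Then it contains $h_\alpha$ and, by the action of the Weyl group, the root vectors of all roots of the same length as $\alpha$. If there are two root lengths, choose a root $\beta$ of the other length which is not orthogonal to $\alpha$. In the non-special cases $\abr{\beta,\alpha^\vee}$ is not divisible by $p$, so $e_\beta\in M$. Hence $M$ contains all root vectors.
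\end{proof}

\begin{Definition}
An element $Z\in\ta$ is called \emph{separating} if different weights take different values on $Z$.
\end{Definition}

The separating elements form the complement of finitely many hyperplanes in $\ta$. Let
\[
\Omega=\setof{X\in\g}{\abr{X,\ta}=\g}.
\]
This is a Zariski open subset of $\g$. Part (b) of the next lemma is the argument used in \cite{Ku,Io,Bo}.

\begin{Lemma}\label{sep}
Let $Z\in\ta$ be separating. Then
\begin{itemize}
\item[(a)] $U^-Z=Z+\na^-$, and $G\ta$ is dense in $\g$;
\item[(b)] $Z$ is a partner of every $X\in\Omega$.
\end{itemize}
\end{Lemma}
\begin{proof}
The operator $\ad Z$ is invertible on $\na^-$ and on $\na^+$. So the orbit $U^-Z$ is open in $Z+\na^-$. It is also closed, being an orbit of a unipotent group on an affine variety. Likewise, the differential of the map $G\times\ta\to\g$ at $(1,Z)$ is surjective. This proves (a).

The subalgebra $\qa=\abr{X,Z}$ is $\ad Z$-invariant. Hence it is the sum of its intersections with the weight spaces, and $[\ta,\qa]\subset\qa$. So $\qa+\ta$ is a subalgebra containing $X$ and $\ta$, and therefore $\qa+\ta=\g$. It follows that $\qa$ contains the weight spaces of all non-zero weights, that is, all root vectors. This proves (b).
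\end{proof}

Let $\NN\subset\g$ be the set of nilpotent elements, that is, of the elements which act nilpotently in a fixed faithful representation of $G$. In any characteristic $\NN=G\na^+$, and $\NN$ is an irreducible closed cone of dimension $\dim\g-r$, see \cite[\S6]{Ja}. Clearly $\NN\cap\ta=\{0\}$. Part (a) below is the finiteness statement of \cite{Fr}, and part (b) is the associated cone construction of Borho and Kraft \cite{BK}.

\begin{Lemma}\label{cone}\
\begin{itemize}
\item[(a)] For every $X\in\g$ the set $(X+\ta)\cap\NN$ is finite.
\item[(b)] If $Y$ is regular, then the closure of $k^*GY$ contains $\NN$.
\end{itemize}
\end{Lemma}
\begin{proof}
As $\NN$ is a closed cone, the points at infinity of the affine variety $(X+\ta)\cap\NN$ lie in the projectivization of $\ta\cap\NN$, which is empty. This proves (a).

We have $\dim GY=\dim\NN$, so (b) is clear if $Y$ is nilpotent. Otherwise, let $c_j$ be the coefficient of degree $j$ of the characteristic polynomial in the faithful representation, and choose $i\ge1$ with $c_i(Y)\ne0$. The closure $C$ of $k^*GY$ is irreducible and contains $0$, while $c_i$ is a non-zero constant on the closure of $GY$. Hence $\dim C\ge\dim\NN+1$. On $C$, each $c_j^{\,i}$ is a constant multiple of $c_i^{\,j}$. So $C\cap\NN$ is the zero set of the single function $c_i$ on $C$. This set is non-empty, and thus has dimension at least $\dim\NN$. Since $\NN$ is irreducible, $C\cap\NN=\NN$.
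\end{proof}

\section{Nilpotent partners}\label{nilp}

\begin{Proposition}\label{crit}
The following conditions on $X\in\g$ are equivalent:
\begin{itemize}
\item[(a)] $X$ has a partner;
\item[(b)] the orbit $GX$ meets $\Omega$;
\item[(c)] $X$ has a nilpotent partner;
\item[(d)] the orbit of every regular element contains a partner of $X$.
\end{itemize}
\end{Proposition}
\begin{proof}
The partners of $X$ form an open subset of $\g$, invariant under multiplication by $k^*$. If it is non-empty, it meets $G\ta$ by Lemma \ref{sep} (a), so (a) implies (b). If it meets $\NN$, it meets $k^*GY$ for every regular $Y$ by Lemma \ref{cone} (b), so (c) implies (d). Separating elements are regular, so (d) implies (a).

It remains to deduce (c) from (b). Let $\OO=GX$ and
\[
I=\setof{(X',Z,Y)\in\OO\times\ta\times\NN}{X'=Z+Y}.
\]

We first find a point of $I$ at which $Z$ is separating. By (b), $X$ is not central, so $\OO$ spans $\g$ by Lemma \ref{span}. Hence, for any two different weights $\lambda$ and $\mu$, the linear function $X'\mapsto(\lambda-\mu)(X'_0)$ does not vanish identically on $\OO$. Since $\OO$ is irreducible, it contains an element
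\[
X'=X'_-+X'_0+X'_+,\qquad X'_\pm\in\na^\pm,
\]
with $X'_0$ separating. By Lemma \ref{sep} (a) there is $u\in U^-$ with $u(X'_-+X'_0)=X'_0$. Then
\begin{equation}\label{point}
(uX',\,X'_0,\,uX'_+)\in I.
\end{equation}

Let $I_0$ be an irreducible component of $I$ through the point \eqref{point}. The variety $I$ is defined in $\OO\times\ta\times\NN$ by $\dim\g$ equations, so
\[
\dim I_0\ge\dim\OO+r+(\dim\g-r)-\dim\g=\dim\OO.
\]
By Lemma \ref{cone} (a), the projection $I_0\to\OO$ has finite fibers. Therefore it is dominant.

Now consider two open conditions on a point $(X',Z,Y)\in I_0$: that $X'\in\Omega$, and that $Z$ is separating. The first one holds somewhere on $I_0$ by (b) and dominance. The second one holds at the point \eqref{point}. As $I_0$ is irreducible, both hold at some point. At this point
\[
\abr{X',Y}=\abr{X',Z}=\g
\]
by Lemma \ref{sep} (b). Thus $X'$, and hence $X$, has a nilpotent partner.
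\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the $X_i$ and the regular element $Y$ be defined over $\field$. By Proposition \ref{crit}, for each $i$ the sets
\[
\setof{(g,N)\in G\times\na^+}{\abr{X_i,gN}=\g}\quad\text{and}\quad\setof{g\in G}{\abr{X_i,gY}=\g}
\]
are open and non-empty. The varieties $G\times\na^+$ and $G$ are irreducible. Their $\field$-points are dense, because $\field$ is infinite and $G$ is split. So in both cases the intersection over all $i$ contains an $\field$-point. Finally, two $\field$-points of $\g$ generate the Lie algebra over $\field$ iff they generate it over $k$.
\end{proof}

\section{Characteristic different from 2}\label{odd}

By Proposition \ref{crit}, in order to prove Theorem \ref{list} we need to decide which orbits meet $\Omega$. The answer depends on which roots give the same weight.

\begin{Lemma}\label{distinct}
Let $p\ne2$. If $d\alpha=d\beta$ for two different roots $\alpha$, $\beta$, then $p=3$ and $\g$ is of type $\mathrm A_2$.
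\end{Lemma}
\begin{proof}
We may assume that $\alpha$ is not shorter than $\beta$. Then $\abr{\alpha-\beta,\alpha^\vee}\in\{1,2,3,4\}$. This number vanishes in $k$, so $p=3$ and $\abr{\beta,\alpha^\vee}=-1$. Next, $\abr{\alpha,\beta^\vee}-2$ is divisible by $3$, which forces $\abr{\alpha,\beta^\vee}=-1$. Thus $\alpha$, $\beta$ and $\gamma=-\alpha-\beta$ are roots of the same length, and $d\gamma=d\alpha=d\beta$.

Let $\eta$ be a root outside the plane spanned by $\alpha$ and $\beta$. Since type G$_2$ is excluded for $p=3$, the integers $\abr{\alpha,\eta^\vee}$, $\abr{\beta,\eta^\vee}$, $\abr{\gamma,\eta^\vee}$ either all lie in $\{0,\pm1\}$ or all lie in $\{0,\pm2\}$. They are congruent modulo 3, hence equal. Their sum is zero, so they all vanish. Thus every root outside the plane is orthogonal to it. As $\Phi$ is irreducible, it has rank 2, and so it is of type A$_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list} for $p\ne2$]
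Central elements obviously have no partner. Let $X$ be non-central, and suppose that different roots give different weights. By Lemma \ref{span} and the irreducibility of the orbit, after a conjugation we have $x_\alpha\ne0$ for all $\alpha\in\Phi$. The subalgebra $\abr{X,\ta}$ contains the weight components $x_\alpha e_\alpha$ of $X$, so $X\in\Omega$.

By Lemma \ref{distinct}, the only other case is type A$_2$ with $p=3$. Here there are just two non-zero weights $\pm\lambda$. If $X^\pm$ are the corresponding components of $X\in\g$, then $\ta+kX^++kX^-$ is a proper subalgebra containing $X$. Hence $\Omega$ is empty.
\end{proof}

\section{Characteristic 2}\label{two}

In this section $p=2$, so that $\g$ is of type A$_{n-1}$ ($n\ge3$), D$_n$ ($n\ge4$), E$_6$, E$_7$, E$_8$ or G$_2$. Now opposite roots always give the same weight.

\medskip\noindent{\bf 5A.}
We begin with the algebras which have no generating pairs. For type A$_3$ the following is in \cite{CJZ}.

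\begin{Proposition}\label{three}
If $\g$ is of type $\mathrm A_3$, $\mathrm D_4$ or $\mathrm G_2$, then $\Omega$ is empty.
\end{Proposition}
\begin{proof}
In these types the Cartan matrix has rank 2 modulo 2. So the weights lie in a group of order 4, and
\[
\g=\ta\oplus\g^1\oplus\g^2\oplus\g^3,\qquad[\g^i,\g^i]\subset\ta,\quad[\g^i,\g^j]\subset\g^l\ \text{ for }\{i,j,l\}=\{1,2,3\},
\]
where the $\g^i$ are the weight spaces. Let $x,x'\in\g^i$ and $y\in\g^j$. We have $(\ad x)^2=\ad x^{[2]}$. The element $x^{[2]}$ commutes with $\ta$, so it lies in $\ta$, as does $[x,x']$. Therefore
\begin{equation}\label{clif}
[x,[x,y]]\in ky,\qquad[x,[x',y]]+[x',[x,y]]\in ky.
\end{equation}

Write $X=X_0+X^1+X^2+X^3$, and let $\qa$ be the span of $\ta$, the three elements $X^i$ and the three elements $[X^i,X^j]$. We claim that $\qa$ is a subalgebra. Brackets of two elements of the same weight lie in $\ta$. By the first relation in \eqref{clif}, $[X^i,[X^i,X^j]]\in kX^j$. By the second relation and then the first, modulo $kX^3$ we have
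\[
[[X^2,X^3],[X^1,X^3]]\equiv[X^1,[[X^2,X^3],X^3]]\in k[X^1,X^2].
\]
The remaining brackets are obtained by permuting the indices, and the claim follows. Since $\dim\qa/\ta\le6$ and $|\Phi|\ge12$, the subalgebra $\qa$ is proper.
\end{proof}

For the classical series we will use a fact from linear algebra.

\begin{Lemma}\label{lin}
Let $M$ be an operator on $k^n$ such that $\rank(M-c)\ge2$ for all $c\in k$.
\begin{itemize}
\item[(a)] Either the minimal polynomial of $M$ has degree at least $3$, or it has degree $2$ and there are $v$, $w$ such that $v,Mv,w,Mw$ are linearly independent.
\item[(b)] If $n\ge4$, then there are $v$, $w$ such that $v,Mv,w,Mw$ are linearly independent.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $k^n=C_1\oplus C_2\oplus\cdots$ be the decomposition into cyclic subspaces given by the invariant factors, with $\dim C_1\ge\dim C_2\ge\cdots$, and let $v$ generate $C_1$. If $\dim C_1\le2$ and $\dim C_2\le1$, then $\rank(M-c)\le1$ for some $c$, contrary to the assumption. If $\dim C_2\ge2$, take for $w$ a generator of $C_2$. This proves (a). For (b) two cases remain. If $\dim C_1\ge4$, take $w=M^2v$. If $\dim C_1=3$ and $C_2=ke$ is a line, take $w=Mv+e$.
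\end{proof}

\noindent{\bf 5B.}
Let $\g$ be of type D$_n$, $n\ge4$. Let $V$ be the space with basis $b_{\pm1},\dots,b_{\pm n}$ and quadratic form $Q(v)=\sum_{i=1}^nv_iv_{-i}$. The polar form $B$ of $Q$ is symplectic, and $V$ is the orthogonal sum of the planes $V_i=kb_i+kb_{-i}$. We have
\[
\so(V)=\setof{A\in\End V}{B(Av,v)=0\text{ for all }v}.
\]
This space contains the scalars and consists of self-adjoint operators. We identify it with $\Lambda^2V$ by $(u\wedge v)(w)=B(v,w)u+B(u,w)v$. We also identify it with the space of alternating forms, by $\omega_A(v,w)=B(Av,w)$.

The homomorphism $X\mapsto\bar X$ from $\g$ to $\so(V)$ has central kernel. It takes the root vector of $\eps_i-\eps_j$ to a non-zero multiple of $b_i\wedge b_{-j}$. Its image $\bar\g$ is the kernel of the linear function $u\wedge v\mapsto B(u,v)$, and the image of $\ta$ is
\[
\bar\ta=\Bigl\{\sum_it_i\,\mathrm{id}_{V_i}\Bigm|\sum_it_i=0\Bigr\}.
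\]
The element $X$ has a partner in $\g$ iff $\bar X$ has one in $\bar\g$. Note that the whole group $\Sp(V)$ acts on $\bar\g$ by automorphisms.

\begin{Proposition}\label{typeD}
Let $n\ge5$. Then $X$ has a partner iff $\rank(\bar X-c)>2$ for all $c\in k$.
\end{Proposition}
\begin{proof}
Put $A=\bar X$. Suppose first that $\rank(A-c)\le2$. If $A=c$, then $X$ is central. Otherwise $A=c+u\wedge v$ with $u\ne0$. Let $u^i$ be the component of $u$ in $V_i$. Since $B(u,u^i)=0$, we have $Au^i=cu^i+B(v,u^i)u$. So the span of $u^1,\dots,u^n$ is a non-zero proper subspace of $V$, invariant under $A$ and $\bar\ta$. As $V$ is an irreducible $\g$-module, $X\notin\Omega$. The same applies to all conjugates of $X$, so $X$ has no partner.

The converse is proved in three steps.

\smallskip\noindent\emph{Step 1: reformulation.} For $A'\in\so(V)$ and $i\ne j$, let $A'_{ij}\in\Hom(V_j,V_i)$ be the corresponding block of $A'$. Let $\qa_{ij}(A')\subset\Hom(V_j,V_i)$, $i\ne j$, be the smallest family of subspaces such that
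\begin{equation}\label{family}
A'_{ij}\in\qa_{ij},\qquad\qa_{il}\,\qa_{lj}\subset\qa_{ij}\quad\text{for distinct $i$, $j$, $l$}.
\end{equation}
Since $n\ge5$, the functions $t_i+t_j$, $i<j$, are distinct on $\bar\ta$. The corresponding weight space consists of the operators $\varphi+\varphi^*$ with $\varphi\in\Hom(V_j,V_i)$, where $\varphi^*$ is the adjoint of $\varphi$. For distinct $i$, $j$, $l$ and $\varphi\in\Hom(V_l,V_i)$, $\psi\in\Hom(V_j,V_l)$ we have
\[
[\varphi+\varphi^*,\psi+\psi^*]=\varphi\psi+(\varphi\psi)^*.
\]
Hence an element $A'\in\bar\g$ generates $\bar\g$ together with $\bar\ta$ as soon as $\dim\qa_{ij}(A')=4$ for all $i\ne j$.

Each of the conditions $\dim\qa_{ij}(A')=4$ is open and invariant under scaling of $A'$. The orbit $\Sp(V)A$ is irreducible, and $\Sp(V)$ realizes all permutations of the planes $V_i$. So it suffices to find an element $A'$ with $\dim\qa_{12}(A')=4$ in the closure of $k^*\Sp(V)A$.

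\smallskip\noindent\emph{Step 2: degeneration.} By the classification of pairs of alternating forms \cite{Sch}, $V$ is the direct sum of two $A$-invariant Lagrangian subspaces $U$ and $U'$. Identify $U'$ with $U^*$ by means of $B$, and let $M$ be the restriction of $A$ to $U$. Then $\rank(A-c)=2\rank(M-c)$. By Lemma \ref{lin} (b), there are $v,w\in U$ such that $v,Mv,w,Mw$ are linearly independent. Choose $\xi,\xi'\in U^*$ which vanish on $v$, $w$ and are dual to $Mv$, $Mw$. The span $W$ of $v,w,\xi,\xi'$ is isotropic for $B$, and $\omega_A$ is non-degenerate on $W$.

Let $W'$ be an isotropic subspace dual to $W$. Let $g_t\in\Sp(V)$ act as $t^{-1}$ on $W$, as $t$ on $W'$, and as $1$ on $(W+W')^\perp$. As $t\to0$, the form $t^2\omega_A(g_t\,\cdot\,,g_t\,\cdot\,)$ tends to an alternating form of rank 4 with coisotropic radical $W'^\perp$. By Witt's theorem, all alternating forms of rank 4 with coisotropic radical are $\Sp(V)$-conjugate. So it remains to construct one such form $\omega_{A'}$ with $\dim\qa_{12}(A')=4$.

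\smallskip\noindent\emph{Step 3: construction.} In $E=k^2\oplus k^2$ let $L_1$, $L_2$ be the two summands. Let $L_3$, $L_4$ be the graphs of the identity and of $\operatorname{diag}(a,b)$, where $0,1,a,b$ are distinct. These four planes are pairwise complementary. Exactly two planes meet all of them non-trivially, namely $\ell\oplus\ell$ for the two coordinate lines $\ell\subset k^2$; we call them the transversals.

Let $\beta_i$ span $\Lambda^2L_i$. The Pfaffian of $\sum_{i=1}^4c_i\beta_i$ equals $\sum_{i<j}c_ic_j\,\beta_i\wedge\beta_j$. This polynomial is not a monomial, so it vanishes at some point with all $c_i\ne0$. Rescaling the $\beta_i$, we may assume that $\beta_5=\beta_1+\cdots+\beta_4$ is decomposable. Define $\pi:V\to E$ so that $\pi(b_i)\wedge\pi(b_{-i})=\beta_i$ for $i\le5$, and $\pi(V_i)=0$ for $i>5$. Then $\pi$ is surjective and $\pi(V_i)=L_i$ for $i\le4$. Its kernel is coisotropic, because $\sum_i\pi(b_i)\wedge\pi(b_{-i})=2\beta_5=0$.

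Choose a symplectic form $\eta$ on $E$ so general that it pairs $L_i$ and $L_j$ non-degenerately for all $i\ne j$, and that neither transversal is isotropic. Define $A'$ by $\omega_{A'}=\pi^*\eta$, and write $\qa_{ij}=\qa_{ij}(A')$.

From now on all indices are at most 4. The blocks $A'_{ij}$, $i\ne j$, are invertible. By \eqref{family}, all the $\qa_{ij}$ therefore have the same dimension $d$, and $A'_{il}\qa_{lj}=\qa_{ij}$. Consider the associative algebra
\[
R=\setof{\rho\in\End V_1}{\rho\,\qa_{12}\subset\qa_{12}}.
\]
For $j=3,4$ we have $\qa_{1j}(A'_{1j})^{-1}\qa_{12}=\qa_{1j}\qa_{j2}\subset\qa_{12}$, so $\qa_{1j}\subset RA'_{1j}$. On the other hand, $RA'_{12}\subset\qa_{12}$. Hence $\dim R=d$, and $\qa_{1j}=RA'_{1j}$ for $j=2,3,4$.

Suppose that $d<4$. By Burnside's theorem, $R$ preserves a line $\ell_1\subset V_1$. Put $\ell_j=(A'_{1j})^{-1}\ell_1$ for $j=2,3,4$. For distinct $i,j\ge2$ we have $A'_{1i}A'_{ij}\in RA'_{1j}$, whence $A'_{ij}\ell_j\subset\ell_i$. It follows that $\omega_{A'}(\ell_i,\ell_j)=0$ for all $i$, $j$. Thus the lines $\pi(\ell_i)\subset L_i$ span an $\eta$-isotropic subspace of $E$. This subspace has dimension 2, so it is a transversal, which contradicts the choice of $\eta$. Hence $d=4$.
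\end{proof}

\noindent{\bf 5C.}
It remains to consider the types A$_{n-1}$, $n\ne2,4$, and E$_6$, E$_7$, E$_8$. Normalize the roots to have square length 2. For roots $\alpha$, $\beta$ such that $\gamma=\alpha+\beta$ is a root, put
\[
\delta_{\alpha\beta}(X)=x_\alpha x_\beta x_{-\gamma}-x_{-\alpha}x_{-\beta}x_\gamma.
\]

\begin{Lemma}\label{cubic}
Let $\g$ be of one of these types. If some $\delta_{\alpha\beta}$ does not vanish identically on $GX$, then $X$ has a partner.
\end{Lemma}
\begin{proof}
We first check that $d\mu=d\nu$ for roots $\mu$, $\nu$ only if $\nu=\pm\mu$. Indeed, $d\mu=d\nu$ means that $\frac12(\mu-\nu)$ lies in the weight lattice. If $(\mu,\nu)=\pm1$, this is impossible, because $(\mu-\nu,\mu)$ is odd. If $(\mu,\nu)=0$, then $\frac12(\mu-\nu)$ has square length 1. In type E the weight lattice has no such vectors. In type A$_{n-1}$, orthogonal roots involve four distinct indices, so $n\ge5$, and $\mu-\nu$ has odd product with a root involving one of these indices and a fifth one.

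Consequently, for any $X'\in\g$ the subalgebra $\abr{X',\ta}$ contains the weight components $u_\mu=x'_\mu e_\mu+x'_{-\mu}e_{-\mu}$ of $X'$. Since $p=2$, the structure constants $\pm1$ are all equal to $1$, so
\[
[u_\alpha,u_\beta]=x'_\alpha x'_\beta\,e_\gamma+x'_{-\alpha}x'_{-\beta}\,e_{-\gamma}.
\]
If $\delta_{\alpha\beta}(X')\ne0$, this element and $u_\gamma$ span $ke_\gamma+ke_{-\gamma}$.

By the assumption, none of the functions $\delta_{w\alpha,w\beta}$, for $w$ in the Weyl group, vanishes identically on $GX$. So they are all non-zero at some $X'\in GX$. As the Weyl group is transitive on the roots, $\abr{X',\ta}$ contains all root vectors.
\end{proof}

\begin{Proposition}\label{typeA}
Let $\g=\sla(n)$, where $n=3$ or $n\ge5$. Then $X$ has a partner iff $\rank(X-c)\ge2$ for all $c\in k$.
\end{Proposition}
\begin{proof}
Suppose that $X=c+ab^\intercal$ with non-zero column vectors $a$, $b$, and that $GX$ meets $\Omega$. Since $GX$ is irreducible, we may assume that $X\in\Omega$ and that all coordinates of $a$ and $b$ are non-zero. Let $D=\operatorname{diag}(b_1/a_1,\dots,b_n/a_n)$. In characteristic 2, the matrices $N\in\g$ with $DN$ symmetric form a proper subalgebra. It contains $X$ and $\ta$, a contradiction.

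Conversely, suppose that $\rank(X-c)\ge2$ for all $c$. Choose $c$ such that $M=X-c$ is invertible. In every basis, $M$ and $X$ have the same off-diagonal entries $x_{ij}$. By Lemma \ref{cubic}, it suffices to find a basis $v_1,\dots,v_n$ in which
\[
x_{21}x_{32}x_{13}\ne0,\qquad x_{31}=0.
\]
We go through the cases of Lemma \ref{lin} (a). Each time we give the first basis vectors and choose the others arbitrarily.

Suppose that $v,Mv,M^2v$ are linearly independent for some $v$, and take these vectors for $v_1,v_2,v_3$. Then $x_{21}=x_{32}=1$ and $x_{31}=0$. If $M^3v$ lies in their span, then $x_{13}\ne0$, because $M$ is invertible. Otherwise put $v_4=M^3v+v$, which gives $x_{13}=1$.

Suppose now that $M^2=\sigma M+\tau$ and that $v,Mv,w,Mw$ are linearly independent. Here $\tau\ne0$. Put
\[
v_1=v,\quad v_2=Mv+w,\quad v_3=Mw,\quad v_4=v+w.
\]
Then
\[
Mv_1=v_1+v_2+v_4,\qquad Mv_2=v_3+\sigma Mv_1+\tau v_1,\qquad Mv_3=\sigma v_3+\tau(v_1+v_4).
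\]
So $x_{21}=x_{32}=1$, $x_{13}=\tau$ and $x_{31}=0$.
\end{proof}

\begin{Proposition}\label{typeE}
If $\g$ is of type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$, then every non-central element has a partner.
\end{Proposition}
\begin{proof}
Let $X\notin\z$. By Lemma \ref{span}, the $G$-module $\g/\z$ is irreducible. So the only line in it which is fixed by the Borel subgroup is spanned by the highest root vector. By the Borel fixed point theorem, the closure of $k^*GX+\z$ contains this vector, and hence the orbit $\OO_{\min}$ of all root vectors. Each $\delta_{\alpha\beta}$ is homogeneous and invariant under translations by $\z$. By Lemma \ref{cubic}, it therefore suffices to show that some $\delta_{\alpha\beta}$ does not vanish identically on $\OO_{\min}$.

We work in a subgroup of type D$_4$, in the notation of {\bf 5B}. By Witt's theorem, the orbit of a root vector under this subgroup is mapped onto the set of all $u\wedge v$, where $u$, $v$ span a plane on which $Q$ vanishes. Let $\zeta\in k$ be a primitive cube root of unity, and take
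\begin{align*}
u&=b_1+b_3+b_{-2}+b_{-3}+\zeta b_4+\zeta^2b_{-4},\\
v&=b_2+b_3+b_{-1}+b_{-2}+b_4+b_{-4}.
\end{align*}
Then $Q(u)=Q(v)=B(u,v)=0$. The coefficient of $b_i\wedge b_{-j}$ in $u\wedge v$ is $u_iv_{-j}+u_{-j}v_i$. It equals $1$ for $(i,j)=(1,2),(2,3),(3,1)$, and it equals $0$ for $(i,j)=(2,1)$. Hence, for $\alpha=\eps_1-\eps_2$ and $\beta=\eps_2-\eps_3$, the function $\delta_{\alpha\beta}$ is non-zero at the corresponding point of $\OO_{\min}$.
\end{proof}

Propositions \ref{three}, \ref{typeD}, \ref{typeA} and \ref{typeE} cover all types for $p=2$. This completes the proof of Theorem \ref{list}.

\begin{Remark}
In the special cases with two root lengths, the short root vectors generate an ideal which contains no long root vector. This ideal has codimension greater than 1, so a short root vector has no partner.
\end{Remark}

\end{document}
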